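# A short proof of Morin's theorem on Milne's correcting factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morin proved, assuming resolution of singularities, that Geisser's generalization of Milne's correcting factor is the Euler characteristic of the compactly supported $eh$-cohomology of $L\Omega^*_{\mathcal O^{eh}/\mathbb Z}/F^n$. We give a short proof of his full theorem. We filter the complex that defines $L\Omega^*_{B/\mathbb Z}/F^n$ and write down explicit chain maps from its graded pieces to the ordinary complexes $\Omega_B^{<n},\dots,\Omega_B^{<1}$. These maps are natural in the $\mathbb F_p$-algebra $B$ and are quasi-isomorphisms when $B$ is smooth, so it only remains to sheafify them.

## 1. The theorem, earlier work, and what is new

### Notation

Let $\mathbb F_q$ have characteristic $p$. Let $\mathbf{Sch}^d$ be the category of separated $\mathbb F_q$-schemes of finite type and dimension at most $d$. We give it Geisser's $eh$-topology, generated by étale coverings and abstract blow-ups [G2]. Condition $R(d)$ of [G2, Definition 2.4] has two parts:

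* every integral scheme in $\mathbf{Sch}^d$ receives a proper birational map from a smooth scheme;
* every proper birational map to a smooth scheme in $\mathbf{Sch}^d$ is dominated by a sequence of blow-ups in smooth centres.

Let $\mathcal O^{eh}$ and $\Omega^i_{eh}$ be the $eh$-sheaves associated with $U\mapsto\mathcal O(U)$ and $U\mapsto\Omega^i_{\mathcal O(U)}$. The Kähler differentials of an $\mathbb F_q$-algebra are the same over $\mathbb Z$, $\mathbb F_p$ and $\mathbb F_q$, so we omit the base. The exponent $\chi_c^{eh}(X/\mathbb F_q,\mathcal O,n)$ of the correcting factor is
$$\mu_n(X)=\sum_{0\le i<n}\ \sum_j(-1)^{i+j}(n-i)\dim_{\mathbb F_q}H^j_c(X_{eh},\Omega^i_{eh}).$$

Call a complex $M$ of abelian groups *finite* if $\bigoplus_iH^i(M)$ is finite, and in that case put $\chi(M)=\prod_i|H^i(M)|^{(-1)^i}$. Finite complexes are closed under extensions, and $\chi$ is multiplicative in exact triangles.

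Fix $n\in\mathbb Z$ and write
$$\mathrm{DR}(X)=R\Gamma_c(X_{eh},L\Omega^*_{\mathcal O^{eh}/\mathbb Z}/F^n),\qquad H^i(X)=H^i_{W,c}(X,\mathbb Z(n)).$$
The groups $H^i(X)$ are Geisser's arithmetic cohomology groups with compact support. Cup product with the generator $e\in H^1(W_{\mathbb F_q},\mathbb Z)$ makes $H^*(X)$ a complex. This complex becomes exact after tensoring with $\mathbb Q$ ([G1, Corollary 5.2], carried over to the $eh$-topology in [G2]).

When $H^*(X)=\bigoplus_iH^i(X)$ is finitely generated and $\mathrm{DR}(X)$ is finite, the fundamental line is
$$\Delta(X/\mathbb Z,n)=\det\nolimits_{\mathbb Z}R\Gamma_{W,c}(X,\mathbb Z(n))\otimes\det\nolimits_{\mathbb Z}\mathrm{DR}(X).$$
The exact complex $(H^*(X)_{\mathbb R},\theta)$, where $\theta=(\log q)\,e$, and the acyclicity of $\mathrm{DR}(X)_{\mathbb R}$ define a trivialization $\lambda_X:\mathbb R\xrightarrow{\sim}\Delta(X/\mathbb Z,n)_{\mathbb R}$. Let $\zeta^*(X,n)$ be the leading coefficient of $\zeta(X,s)$ at $s=n$.

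**Theorem** (Morin [M2, Theorem 1.1]). *Assume $R(d)$. Let $X\in\mathbf{Sch}^d$ and $n\in\mathbb Z$.*

1. *If $X$ is smooth and projective, the canonical map $R\Gamma(X_{Zar},L\Omega^*_{X/\mathbb Z}/F^n)\to\mathrm{DR}(X)$ is a quasi-isomorphism.*
2. *The complex $\mathrm{DR}(X)$ is finite.*
3. *We have $\chi(\mathrm{DR}(X))=q^{\mu_n(X)}$.*
4. *If the groups $H^i_W(Y,\mathbb Z(n))$ are finitely generated for all $i$ and all smooth projective $Y$ of dimension at most $d$, then*
$$\Delta(X/\mathbb Z,n)=\mathbb Z\cdot\lambda_X\big(\zeta^*(X,n)^{-1}\big).$$

### Earlier work

The correcting factor is due to Milne [Mi] for smooth projective varieties and to Geisser [G2] in general. Morin interpreted it through derived de Rham cohomology, first for smooth proper schemes [M1] and then in general [M2]. To my knowledge, [M2] is the only existing proof of the full theorem. Hyslop [H] has since obtained related special value formulas under weaker hypotheses, using different complexes, notably Nygaard quotients of the de Rham–Witt complex.

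The core of [M2] is a computation of the cohomology sheaves of $L\Lambda^mL_{X/\mathbb Z}$ for smooth $X$. It splits $L_{X/\mathbb Z}$ on affine opens, proves that the splitting is unique, and applies the divided power formula for derived exterior powers. The resulting isomorphisms are glued and shown to be functorial. They are then transported from the big Zariski topos of smooth schemes to the $eh$-topos. Two layers of spectral sequences give (1)–(3), and (4) is reduced to [M1].

### What is new

We replace that argument by one natural chain map, formula (B) below. Since it is defined on actual complexes for every $\mathbb F_p$-algebra, there is nothing to split or glue, and functoriality is visible from the formula. We need no Ext computation, divided powers, auxiliary topos of smooth schemes, or determinants of spectral sequences. No result of [M1] or [M2] is used.

The filtration we use is the classical one of Katz and Oda [KO]. Its general derived version is due to Guo and Li [GL, Construction 3.12]. Li and Liu [LL] apply it to triples $A\to A/I\to R$, and Illusie [I2, §3] uses a Koszul filtration for truncated derived de Rham complexes. I claim no novelty for the filtration or for the shape of its graded pieces in the derived category. The contribution is to carry it out directly on the standard resolution, without that general theory, and to show that this proves Morin's theorem.

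## 2. Results used

A map of simplicial modules is called a quasi-isomorphism if it is one on the associated chain complexes, whose differential is $\partial=\sum_j(-1)^j\partial_j$. Besides the Dold–Kan correspondence, we use three basic facts from [I1].

* **(S1)** If $R$ is a simplicial ring and $M$ is a termwise flat $R$-module, then $-\otimes_RM$ preserves quasi-isomorphisms (I.3.3.2).
* **(S2)** If $B$ is smooth over a field $k$ and $R\to B$ is a simplicial resolution by polynomial $k$-algebras, then $\Omega^i_{R/k}\to\Omega^i_{B/k}$ is a quasi-isomorphism. This is the identity $L\Lambda^iL_{B/k}\simeq\Omega^i_{B/k}$ (I.4.2.2, II.1.2.6, III.3.1.2).
* **(S3)** $L_{\mathbb F_p/\mathbb Z}\simeq\mathbb F_p[1]$ (III.3.2.4).

We also use three results of Geisser, stated under $R(d)$. Morin's proof relies on all three as well, and none concerns derived de Rham cohomology.

* **(E1)** Every object of $\mathbf{Sch}^d$ has an $eh$-covering by smooth schemes. For smooth $X$, the natural map $R\Gamma(X_{Zar},\Omega^i_X)\to R\Gamma(X_{eh},\Omega^i_{eh})$ is a quasi-isomorphism [G2, §2 and Theorem 4.7].
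* **(E2)** Suppose that a property holds for the smooth projective schemes in $\mathbf{Sch}^d$. Suppose also that, for $Z\subset X$ closed, it holds for all three of $X$, $Z$, $X\setminus Z$ once it holds for two. Then it holds throughout $\mathbf{Sch}^d$ [G2, Lemma 2.7].
* **(E3)** For smooth projective $Y\in\mathbf{Sch}^d$ we have $H^i(Y)=H^i_W(Y,\mathbb Z(n))$, by [G2, Theorem 4.3]. If these groups are finitely generated, then almost all vanish, they are finite for $i\ne2n,2n+1$, and
$$\zeta(Y,s)\sim\pm\chi(H^*(Y),e)\,q^{\mu_n(Y)}\,(1-q^{n-s})^{-\operatorname{rank}H^{2n}(Y)}\qquad(s\to n).$$
This is Geisser's form of Milne's theorem [G1, Theorems 1.2 and 1.3].

Geisser defines $\Omega^i_{eh}$ by pullback from smooth schemes. His presheaf and ours both map to $U\mapsto\Gamma(U,\Omega^i_U)$, isomorphically on smooth affine $U$. Such schemes cover every object, so the associated sheaves agree.

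## 3. The filtration

Put $k=\mathbb F_p$. For a ring $B$, let $P(B)\to B$ be the standard simplicial resolution. Thus $P(B)_0=\mathbb Z[B]$ and $P(B)_{r+1}=\mathbb Z[P(B)_r]$, where $\mathbb Z[S]$ is the polynomial ring on the set $S$. By definition [I1, VIII.2.1], $L\Omega^*_{B/\mathbb Z}/F^n$ is the complex
$$D_n(B)=\operatorname{Tot}\,\Omega^{<n}_{P(B)/\mathbb Z}.$$
The term $\Omega^m_{P(B)_r}$ lies in degree $m-r$, and the differential on it is $\mathrm d+(-1)^m\partial$.

**Proposition.** *Let $n\ge1$. For every $k$-algebra $B$ there are subcomplexes*
$$D_n(B)=G^0\supset G^1\supset\dots\supset G^n=0$$
*and maps of complexes*
$$\varphi_a:G^a/G^{a+1}\longrightarrow\Omega_B^{<n-a}\qquad(0\le a<n),$$
*all natural in $B$. If $B$ is nonzero and smooth over $k$, each $\varphi_a$ is a quasi-isomorphism.*

*Proof.* Write $Q=P(k)$ and $P=P(B)$, so that $P$ is a $Q$-algebra.

**Step 1: the ground field.** Put $V^a=\Omega^a_Q\otimes_Qk=\Lambda^a_kV^1$. We claim that its homology is $k$, concentrated in degree $a$.

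We have $V^1=L_{k/\mathbb Z}$. By (S3) and Dold–Kan, $V^1$ is simplicially homotopy equivalent to the nerve $N$ of the group $k$. Hence $V^a$ is homotopy equivalent to $\Lambda^aN$. Now $N_r=k^r$, and the degeneracies insert a zero coordinate. The degenerate part of $\Lambda^aN_r$ is therefore spanned by those wedges of standard basis vectors that omit at least one of the $r$ vectors. The quotient by the degenerate part is $k$ if $r=a$, and $0$ otherwise. This proves the claim.

Fix once and for all a quasi-isomorphism of complexes $\tau_a:V^a\to k[a]$. It vanishes on boundaries and in all simplicial degrees other than $a$. We also write $\tau_a$ for its composite with $\Omega^a_Q\to V^a$.

**Step 2: the filtration.** Let $J$ be the ideal of $\Omega^*_P$ generated by $\mathrm dQ$, so that $\Omega^*_P/J=\Omega^*_{P/Q}$. It is stable under $\mathrm d$ and the simplicial operators, and it is natural in $B$. Let $G^a$ be the total complex of the image of $J^a$ in $\Omega^{<n}_P$. Then $G^n=0$.

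If $B=0$, take $\varphi_a=0$. Otherwise $k\subset B$, and by induction on $r$ the variables of $Q_r$ form a subset of those of $P_r$. In simplicial degree $r$, the ideal $J^a$ thus has a $P_r$-basis consisting of the wedges of differentials of variables in which at least $a$ variables come from $Q_r$. Consequently the natural map
$$\Omega^i_{P/Q}\otimes_Q\Omega^a_Q\longrightarrow(J^a/J^{a+1})^{i+a},\qquad\omega\otimes\alpha\mapsto\omega\wedge\alpha,\tag{A}$$
is an isomorphism; the superscript $i+a$ denotes the degree of forms. Since $\mathrm d\alpha\in J^{a+1}$, it identifies $\mathrm d\otimes1$ with $\mathrm d$.

**Step 3: the map.** Let $\varepsilon:\Omega^*_{P/Q}\to\Omega^*_B$ be induced by the augmentation $P\to B$. Using (A), define
$$\boxed{\ \varphi_a(\omega\otimes\alpha)=\tau_a(\alpha)\,\varepsilon(\omega).\ }\tag{B}$$
This preserves total degree, because $\tau_a$ is supported in simplicial degree $a$. It commutes with $\mathrm d$. Since $\varepsilon\partial_j=\varepsilon$ for all $j$, we also have
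$$\varphi_a\big(\partial(\omega\otimes\alpha)\big)=\tau_a(\partial\alpha)\,\varepsilon(\omega)=0.$$
So $\varphi_a$ is a map of complexes. It is natural because $\tau_a$ does not depend on $B$.

**Step 4: the smooth case.** Let $B\neq0$ be smooth, and put $\bar P=P\otimes_Qk$. Both $P$ and $\Omega^i_{P/Q}$ are termwise free over $Q$. By (S1) applied to $Q\to k$, the maps $P\to\bar P$ and $\Omega^i_{P/Q}\to\Omega^i_{\bar P/k}$ are quasi-isomorphisms. In particular, $\bar P\to B$ is a resolution by polynomial $k$-algebras. By (S2), $\varepsilon:\Omega^i_{P/Q}\to\Omega^i_B$ is therefore a quasi-isomorphism.

The restriction of $\varphi_a$ to forms of degree $i+a$ is the composite
$$\Omega^i_{P/Q}\otimes_Q\Omega^a_Q\xrightarrow{\ \varepsilon\otimes1\ }\Omega^i_B\otimes_kV^a\xrightarrow{\ 1\otimes\tau_a\ }\Omega^i_B[a].$$
The first arrow is a quasi-isomorphism by (S1), and the second by Step 1. Only the finitely many values $0\le i<n-a$ occur, so $\varphi_a$ is a quasi-isomorphism. ∎

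## 4. Proof of (1), (2) and (3)

For $n\le0$ the complexes vanish and $\mu_n(X)=0$, so assume $n\ge1$.

Let $C$ be a functor from $k$-algebras to complexes of abelian groups. Write $C_{eh}$ for the $eh$-sheafification of $U\mapsto C(\mathcal O(U))$, and $C_X$ for its sheafification on the small Zariski site of $X$. Restricting $eh$-sheaves to the open subsets of $X$ gives a map
$$c_C:R\Gamma(X_{Zar},C_X)\to R\Gamma(X_{eh},C_{eh}).$$
It is natural in $C$ and compatible with short exact sequences.

Sheafification commutes with free algebras, Kähler differentials and exterior powers. Hence
$$(D_n)_{eh}=L\Omega^*_{\mathcal O^{eh}/\mathbb Z}/F^n,\qquad(D_n)_X=L\Omega^*_{X/\mathbb Z}/F^n,$$
and $c_{D_n}$ is the canonical map, induced by $\mathcal O(U)\to\mathcal O^{eh}(U)$.

(One may also take as base ring the inverse image of $\mathcal O_{\operatorname{Spec}\mathbb Z}$, as [M2] does at first. This is the constant sheaf $\mathbb Z_{(p)}$, and our proof applies word for word with that base.)

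By the Proposition, the cohomology presheaves of the cone of $\varphi_a$ vanish on nonempty smooth affine schemes. These cover every object of $\mathbf{Sch}^d$ by (E1). Since sheafification is exact, we obtain:

> $(*)$ The complex $(D_n)_{eh}$ has a finite filtration, and the $\varphi_a$ map its graded pieces quasi-isomorphically to $\Omega_{eh}^{<n},\dots,\Omega_{eh}^{<1}$. For smooth $X$, the same holds for $(D_n)_X$ and $\Omega_X^{<n},\dots,\Omega_X^{<1}$.

**Proof of (1).** Let $X$ be smooth. By (E1), $c_C$ is a quasi-isomorphism for $C=\Omega^i$. By the five lemma it is one for $C=\Omega^{<m}$, and then, by $(*)$, for $C=D_n$. If $X$ is also projective, then $R\Gamma_c(X_{eh},-)=R\Gamma(X_{eh},-)$. ∎

**Proof of (2) and (3).** The complex $R\Gamma_c(X_{eh},\Omega^i_{eh})$ is finite for smooth projective $X$ by (E1), and hence for all $X$ by (E2).

For $0\le i<n$, the sheaf $\Omega^i_{eh}$ occurs in exactly $n-i$ of the complexes $\Omega_{eh}^{<n},\dots,\Omega_{eh}^{<1}$, always in degree $i$. By $(*)$, $\mathrm{DR}(X)$ is therefore a successive extension of the complexes $R\Gamma_c(X_{eh},\Omega^i_{eh})[-i]$, the $i$-th occurring $n-i$ times. So it is finite, and
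$$\chi(\mathrm{DR}(X))=\prod_{0\le i<n}\chi\big(R\Gamma_c(X_{eh},\Omega^i_{eh})\big)^{(-1)^i(n-i)}=q^{\mu_n(X)}.\qquad∎$$

The Zariski half of $(*)$ does not use $R(d)$. The same count thus also proves the Euler characteristic formula of [M1] for all smooth proper schemes.

## 5. Proof of (4)

By (E3), (E2) and the localization sequence, $H^*(X)$ is finitely generated for every $X\in\mathbf{Sch}^d$. The complex $(H^*(X),e)$ is rationally exact, hence finite. Put
$$\chi_e(X)=\chi(H^*(X),e),\qquad\rho(X)=\sum_i(-1)^i\operatorname{rank}\big(eH^i(X)\big).$$

As in [M1], we first unwind the definition of $\lambda_X$. For a finite complex $M$, the canonical trivialization carries $\det_{\mathbb Z}M$ onto $\chi(M)^{-1}\mathbb Z$. For $M=(H^*(X),e)$, this trivialization is the alternating product of the determinants of the isomorphisms $e:H^i(X)_{\mathbb R}/\ker e\to eH^i(X)_{\mathbb R}$. Replacing $e$ by $\theta=(\log q)e$ therefore multiplies it by $(\log q)^{\rho(X)}$. Together with (3), this gives
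$$\lambda_X^{-1}\big(\Delta(X/\mathbb Z,n)\big)=(\log q)^{\rho(X)}\,\chi_e(X)^{-1}\,q^{-\mu_n(X)}\,\mathbb Z.$$
So (4) is equivalent to
$$\zeta^*(X,n)=\pm(\log q)^{-\rho(X)}\,\chi_e(X)\,q^{\mu_n(X)}.\tag{C}$$

Formula (C) is due to Geisser [G2, Theorem 7.1], so we could stop here. To avoid assuming more than Morin does, we deduce it from the smooth projective case.

For smooth projective $X$, (C) follows from (E3), since then $\rho(X)=\operatorname{rank}H^{2n}(X)$ and $1-q^{n-s}\sim(s-n)\log q$. Now let $Z\subset X$ be closed with complement $U$. For this decomposition $\zeta^*$ is multiplicative and $\mu_n$ is additive. By (E2), it suffices to show that $\chi_e$ is multiplicative and $\rho$ is additive.

View the localization sequence as a bounded exact complex $L$, with
$$L^{3i}=H^i(U),\qquad L^{3i+1}=H^i(X),\qquad L^{3i+2}=H^i(Z).$$
The operator $e$ has degree $3$ on $L$, has square zero, and commutes with the differentials up to sign. Its image and kernel are thus subcomplexes $I\subset K\subset L$. The terms of $K/I$ are finite, since $e$ is rationally exact.

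Up to signs of differentials, $L/K\cong I[3]$. Since $L$ is exact, this gives $H^j(K)\cong H^{j+2}(I)$. But $I_{\mathbb Q}=K_{\mathbb Q}$, so the cohomology of $I_{\mathbb Q}$ is $2$-periodic and bounded, hence zero. Thus $I$ and $K$ are finite complexes, and $\chi(I)=\chi(K)$. It follows that
$$0=\sum_j(-1)^j\operatorname{rank}I^j=\rho(X)-\rho(U)-\rho(Z)$$
and
$$1=\chi(K/I)=\prod_j|K^j/I^j|^{(-1)^j}=\chi_e(U)\,\chi_e(X)^{-1}\,\chi_e(Z).$$
This proves (C), and with it the Theorem. ∎
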